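\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Communication and Distortion in Metric Voting:\\
A Short Proof of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In metric voting, voters and candidates are points of an unknown metric
space, and a social choice rule tries to find a candidate of small total
distance to the voters using only information about their rankings. Kempe
(AAAI 2020) proved that with $n$ candidates, a deterministic one-round rule
offering the voters $M$ possible messages has distortion at least
$\frac{2n-4}{\ln M}-1$.

We give a short, direct proof of the slightly stronger bound
$\frac{2n-2}{\ln M}$. Start with one voter per message, and run the rule
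$n-1$ times, each time keeping only the voters who might rank all winners so
far at the bottom. Low distortion forces the electorate to shrink
geometrically, yet some voter always remains.

With one application of Hoeffding's inequality, the argument extends to large
electorates in which every voter has her own encoding of rankings, a case
which Kempe left open.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A \emph{social choice rule} takes the preferences of a group of voters over
$n$ candidates and names a winner. One way to judge such a rule is to suppose
that the preferences come from hidden costs, and to ask how much more the
winner can cost than the best candidate. The worst-case ratio is the rule's
\emph{distortion} \cite{PR}. In the metric model of Anshelevich et
al.~\cite{ABEPS}, the costs are distances in a metric space containing both
voters and candidates. When voters report their entire rankings, the best
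distortion of a deterministic rule is exactly 3 \cite{ABEPS,GHS}.

An entire ranking takes $\Theta(n \log n)$ bits, and one would like to get by
with much shorter ballots. The main theorem of Kempe \cite{Kempe} says that
deterministic one-round rules cannot. If voters choose among $M$ messages,
then the distortion is at least $\frac{2n-4}{\ln M}-1$, no matter how rankings
are encoded as messages. In particular, ballots of $b$ bits force distortion
at least $\frac{2n-4}{b}-1$. The purpose of this article is to give a simpler
proof of that theorem.

\subsection{Our Models and Results}

We work in the model of \cite{Kempe}, recalled in
Section~\ref{sec:preliminaries}. In Section~\ref{sec:general-lower}, we prove
Kempe's theorem from first principles, with a small improvement in the bound.

\begin{theorem} \label{thm:general-intro}
A deterministic one-round social choice rule with $M$ possible messages has
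distortion at least $\frac{2n-2}{\ln M}$. For messages of $b$ bits, this bound
is $\frac{2n-2}{b \ln 2} > \frac{2n-4}{b}-1$.
\end{theorem}

The original proof fixes the threshold $\gamma = 1-M^{-1/(n-2)}$, and
establishes by induction on $\nu$ a claim about all rules with $\nu$
candidates and at most $(1-\gamma)^{-(\nu-2)}$ messages. Its inductive step
inspects the encoding and has two cases. If each candidate can be ranked last
under at least a $1-\gamma$ fraction of the messages, then an election with
one voter per message has high distortion. If some candidate cannot, then he
is fixed in last place, shown never to win, and deleted, which leaves a rule
with fewer candidates and fewer messages. A separate proposition supplies the
base case, and a series expansion bounds $\gamma$.

We keep three ideas from that proof: using one voter per message, placing
everyone on three points of a line, and losing a fraction of the messages
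whenever a candidate is pushed to the bottom. The new step is to \emph{let the
rule choose that candidate}: he is simply the winner among the remaining
messages. The distortion guarantee itself then says that many messages are
lost, so no threshold and no case distinction are needed. We also never delete
a candidate. Past winners share a location with the current one, so there is
no smaller rule to construct, no base case, and no need to show that a past
winner cannot win again. What is left is one cost comparison, applied $n-1$
times.

The proof in \cite{Kempe} requires all voters to use the same encoding, and
removing this requirement is raised there as an open problem. Our argument
adapts readily, as we show in Section~\ref{sec:specific}. That section is not
needed for Theorem~\ref{thm:general-intro}.

\begin{theorem} \label{thm:specific-intro}
For every fixed electorate of at least $3n^4 \ln n$ voters, the lower bound
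$\frac{2n-4}{\ln M}-1$ holds even if each voter has her own encoding with
$M \geq 2$ messages.
\end{theorem}

\subsection{Related Work}

The closest work is \cite{Kempe}; we know of no other proof of its general
lower bound. The three-point line metric goes back to the lower bound of 3 in
\cite{ABEPS}.

More is known for ballots of a special form. Fain et al.~\cite{FGMP} proved a
linear lower bound when voters list their top $k$ candidates and $k$ is
constant. Kempe \cite{Kempe} proved the bound $\frac{2n}{k}-1$ for any $k$
fixed positions. For top-$k$ ballots, he also gave an upper bound of $O(n/k)$,
which Anagnostides et al.~\cite{AFP} improved to $\frac{6n}{k}+1$. Sun and Zhu
\cite{SZ} settle the case $k=2$, and derive the top-$k$ lower bound from a
single cyclic profile. These arguments rely on knowing what a ballot says, and
do not cover arbitrary encodings. Ebadian et al.~\cite{EHM} study elicitation
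by pairwise comparisons, and Mandal et al.~\cite{MPSW} study communication and
distortion for normalized utilities in place of metric costs.

The restriction to one round is essential. Kizilkaya and Kempe \cite{KK}
achieve distortion 3 with $O(\log n)$ bits per voter by querying the voters in
sequence. Protocols with few rounds are due to Frank and Peters \cite{FP} and
Chen et al.~\cite{CCW}. The latter also point out that Kempe's bound does not
directly apply to voter-specific encodings.

Tracking a set of surviving possibilities which shrinks geometrically but
cannot become empty is familiar from the halving algorithm in online learning
\cite{Littlestone}. Following a uniformly random survivor, as we do in
Section~\ref{sec:specific}, is a standard variant of that idea.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Voters, Candidates, and Communication-Bounded Rules}

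Let $X$ be a set of $n \geq 2$ candidates. A \emph{ranking} is a bijection
$\pi : \{1,\ldots,n\} \to X$, where $\pi(1)$ is the most preferred candidate.
An election has a finite non-empty set of voters, and each voter $v$ has a
ranking $\pi_v$.

\begin{definition}[\cite{Kempe}] \label{def:rule}
An \emph{$M$-communication bounded social choice rule} is given by a partition
of all rankings into sets $\Pi_1,\ldots,\Pi_M$, and a deterministic function
$f$. Voter $v$ sends the \emph{message} $\mu$ for which $\pi_v \in \Pi_\mu$,
and $f$ maps the voters' messages to a winner in $X$.
\end{definition}

Messages of $b$ bits correspond to $M=2^b$. We assume that all $\Pi_\mu$ are
non-empty, since discarding unused messages only decreases $M$. As in the
proof in \cite{Kempe}, the adversary may choose the number of voters;
Remark~\ref{rem:fixed} treats fixed electorates.

A ranking \emph{ends in} a set $W \subseteq X$ if its last $|W|$ positions
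hold the candidates of $W$, in any order. A message $\mu$ \emph{fits} $W$ if
some ranking in $\Pi_\mu$ ends in $W$.

\subsection{Metric Space and Distortion}

A \emph{metric} assigns distances $d(v,x) \geq 0$ such that
$d(v,x) \leq d(v,y)+d(v',y)+d(v',x)$ for all voters $v,v'$ and candidates
$x,y$. Any placement of voters and candidates on the real line defines one.
The metric is \emph{consistent} with the rankings if each voter $v$ has
$d(v,\pi_v(1)) \leq \cdots \leq d(v,\pi_v(n))$. Ties and zero distances are
allowed, as in \cite{Kempe}; Remark~\ref{rem:ties} shows how to avoid them.

The \emph{cost} of candidate $x$ is $C(x)=\sum_v d(v,x)$. The
\emph{distortion} of a rule is the least $\rho \geq 1$ such that, for every
election and every consistent metric, the winner $w$ satisfies
$C(w) \leq \rho \cdot C(x)$ for all $x \in X$. If there is no such $\rho$, the
distortion is infinite, and all our lower bounds hold trivially.

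\section{The General Lower Bound} \label{sec:general-lower}

We now prove Theorem~\ref{thm:general-intro}, in the following form.

\begin{theorem} \label{thm:general}
If an $M$-communication bounded social choice rule on $n$ candidates has
finite distortion $\rho$, then $\rho \ln M \geq 2n-2$.
\end{theorem}

\begin{proof}
Let $V_0$ consist of $M$ voters, one for each message. We hold $n-1$ separate
elections, in which each participating voter always sends her own message. For
$i=1,\ldots,n-1$, let $w_i$ be the winner when the electorate is $V_{i-1}$,
and let
\[
  W_i = \{w_1,\ldots,w_i\},
  \qquad
  V_i = \{v \in V_{i-1} \mid \text{the message of $v$ fits $W_i$}\}.
\]

\emph{Some voter always remains.} The sets
$W_1 \subseteq \cdots \subseteq W_i$ are nested, so a single ranking ends in
all of them. The voter who sends that ranking's message belongs to $V_i$.

\emph{The electorate shrinks geometrically.} For election $i$, place the
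candidates and voters on the line as follows.
\[
\begin{array}{l|ccc}
  \text{point}      & 0               & 1                     & 2   \\ \hline
  \text{candidates} & X \setminus W_i &                       & W_i \\
  \text{voters}     & V_i             & V_{i-1} \setminus V_i &
\end{array}
\]
Each voter can be given a ranking which produces her message and is consistent
with her location: a voter at 0 takes one that ends in $W_i$, and a voter at
1, being equally far from all candidates, takes any one. With these rankings,
the rule elects $w_i$, whose cost is $|V_{i-1}|+|V_i|$. Because $i<n$, there
is a candidate at 0, and his cost is $|V_{i-1}|-|V_i|$. Hence
\[
  |V_{i-1}|+|V_i| \;\leq\; \rho \cdot \bigl(|V_{i-1}|-|V_i|\bigr),
  \qquad\text{that is,}\qquad
  |V_i| \;\leq\; \frac{\rho-1}{\rho+1} \cdot |V_{i-1}|.
\]

Combining the two observations gives
\begin{equation} \label{eq:main}
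  1 \;\leq\; |V_{n-1}|
    \;\leq\; M \cdot \left(\frac{\rho-1}{\rho+1}\right)^{n-1}
    \;\leq\; M \cdot e^{-2(n-1)/\rho},
\end{equation}
where the last step is the standard inequality\footnote{It is trivial for
$t=1$, and for $0 \leq t<1$, we have
$\ln\frac{1+t}{1-t}=\int_0^t \frac{2\,ds}{1-s^2} \geq 2t$.}
$\frac{1-t}{1+t} \leq e^{-2t}$ with $t=1/\rho$. Taking logarithms proves the
theorem.
\end{proof}

For $n=M=2$, the first two inequalities of \eqref{eq:main} give
$\rho \geq 3$, the tight bound of \cite{ABEPS}. The next two remarks show that
the proof does not depend on our modeling conventions.

\begin{remark}[Ties] \label{rem:ties}
Ties and zero distances can be removed by a perturbation like the one in
\cite{Kempe}. Once the rankings are chosen, add $\epsilon \cdot (1+j/n)$ to
$d(v,\pi_v(j))$, for all $v$ and $j$. All distances become positive, and
increase strictly along each ranking. The triangle inequality is preserved,
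because its left side grows by at most $2\epsilon$ and its right side by at
least $3\epsilon$. Letting $\epsilon \to 0$ gives the same cost comparison.
\end{remark}

\begin{remark}[Fixed electorates] \label{rem:fixed}
Suppose that the rule is defined only for one number $N$ of voters. If $M!$
divides $N$, then use $N/|V_{i-1}|$ copies of each voter in election $i$; this
scales both costs equally. For all other sufficiently large $N$, Kempe's bound
is a special case of Theorem~\ref{thm:specific-intro}.
\end{remark}

\section{A Lower Bound for Voter-Specific Encodings} \label{sec:specific}

We now fix a set of $N$ voters, and allow each voter her own partition of the
rankings into at most $M$ non-empty sets. Whether her message fits $W$ refers
to her own partition. We can no longer assign one voter to each message.
Instead, each voter keeps a list of surviving messages, and sends a random one
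of them.

We use Hoeffding's inequality \cite{Hoeffding}: if $Z$ is the average of $N$
independent random variables with values in $[0,1]$, then
$\Pr[Z \geq \mathbb{E}[Z]+\delta] \leq e^{-2N\delta^2}$ for all $\delta>0$.

\begin{theorem} \label{thm:specific}
If a deterministic one-round rule for $N$ voters, each with her own encoding
by at most $M$ messages, has finite distortion $\rho$, then
\[
  \frac{2}{\rho+1} \;\leq\; \frac{\ln M}{n-1} + \sqrt{\frac{\ln n}{N}}.
\]
\end{theorem}

\begin{proof}
Let $\delta=\sqrt{(\ln n)/N}$ and $W_0=\emptyset$, and let $A^v_0$ be the set
of all messages of voter $v$. For $i=1,\ldots,n-1$, proceed as follows.

Each voter $v$ independently draws a uniformly random message from
$A^v_{i-1}$. For each candidate $x$, let $Z_x$ be the fraction of voters whose
message does not fit $W_{i-1} \cup \{x\}$, and let $p_x=\mathbb{E}[Z_x]$. Each
of the $n$ events $Z_x \geq p_x+\delta$ has probability at most $1/n^2$, so we
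can fix a draw in which none of them occurs. Let $w_i$ be the winner for this
draw, let $W_i=W_{i-1} \cup \{w_i\}$, and let $A^v_i$ consist of the messages
in $A^v_{i-1}$ that fit $W_i$. The set $A^v_i$ is non-empty, because it
contains $v$'s message for a ranking ending in all of $W_1,\ldots,W_i$.

As before, place $W_i$ at 2, the other candidates at 0, the voters whose
message fits $W_i$ at 0, and the other voters at 1. The winner costs
$N \cdot (2-Z_{w_i})$, while a candidate at 0 costs $N \cdot Z_{w_i}$. Thus
$Z_{w_i} \geq \frac{2}{\rho+1}$, and using $1-t \leq \ln(1/t)$, we obtain
\[
  \frac{2}{\rho+1}-\delta
  \;\leq\; p_{w_i}
  \;=\; \frac{1}{N}\sum_v \left(1-\frac{|A^v_i|}{|A^v_{i-1}|}\right)
  \;\leq\; \frac{1}{N}\sum_v \ln\frac{|A^v_{i-1}|}{|A^v_i|}.
\]
Summed over $i=1,\ldots,n-1$, the right side telescopes to at most $\ln M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specific-intro}]
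The bound is trivial for $n=2$. For $n \geq 3$, $M \geq 2$, and
$N \geq 3n^4\ln n$, we have
$\sqrt{\frac{\ln n}{N}} \leq \frac{1}{\sqrt{3}\,n^2}
\leq \frac{\ln M}{(n-1)(n-2)}$.
Theorem~\ref{thm:specific} then gives
$\frac{2}{\rho+1} \leq \frac{\ln M}{n-2}$, which is the claimed bound.
\end{proof}

\section{Conclusions} \label{sec:conclusions}

The tradeoff between communication and distortion follows from pushing a
rule's own winners to the bottom, one at a time, and counting the messages
that remain. As in \cite{Kempe}, three points on a line suffice.

Two questions are left open by our argument. First, the bound for ballots
reporting $k$ fixed positions is stronger than the general bound by a factor
of $\Theta(\log n)$, and we have not closed this gap from \cite{Kempe}.
Second, we have not tried to optimize the number of voters in
Theorem~\ref{thm:specific-intro}. Some dependence on $N$ is necessary, since a
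lone voter achieves distortion 1 by naming her favorite. It would be
interesting to know how large the electorate must be for the $\Omega(n/b)$
bound to hold.

\end{document}
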